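# A self-contained proof that f(q,3) = 3q − 1

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A *(q,3,n)-Armstrong code* is a q-ary code of length n in which any two codewords agree in at most two coordinates, and any two coordinates form the agreement set of some two codewords. Let f(q,3) be the largest n for which such a code exists.

A partition *covers* a pair of points if the pair lies in one of its parts. A *system* on 3q points is an indexed family of 3q − 1 partitions into triples such that:

1. every pair of points is covered by exactly two of the partitions;
2. any two of the partitions cover a common pair.

In [3] this is called an extorthogonal double cover of K_{3q} by qK₃'s.

**Theorem.** For every q ≥ 5 with q ≠ 14, 16, there is a system on 3q points, and f(q,3) = 3q − 1.

**Previous results.** Katona, Sali and Schewe [10] proved f(q,3) ≤ 3q − 1. Equality for odd q ≥ 5 follows from the work of Gronau, Mullin and Schellenberg [9]. Chee, Zhang and Zhang [3] proved the theorem for q ≠ 14, 16, 20. Their argument also gives q = 20, because the design it lacked has since been found (see [5, Theorem 1.2]).

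The only proof I know is that of [3]. It reduces the theorem to four small examples and the existence theorem for group divisible designs with block size 4 and type 2^u m^1. That existence theorem supplies all the other orders. Its proof extends over a series of papers, including [1, 2, 7, 8], and rests on further existence theorems for orthogonal Latin squares and resolvable designs.

**What is new.** The proof below removes this whole dependency. It assumes only the existence of finite fields. It uses one gluing lemma with two useful features.

- Systems can be glued along a *repeated triple*. The parameter q − 1 is then additive, so the induction runs on the systems themselves. The only infinite family needed consists of the lines in a grid with four rows.
- Blocks of size 7 can be used alongside blocks of size 4. This avoids a parity obstruction and gives q = 20 directly.

If the existence theorem is counted as free, the text of [3] is shorter, since we need fourteen additional small designs. The simplification is in the complete argument: everything is written out here and can be checked by hand. The cases q = 14, 16 are not settled.

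**Credits.** Lemma 2 extends the construction in [3]. The use of blocks of sizes 4 and 7 comes from the theory of orthogonal double covers [4, 6]. The four partitions in Table 1 are from [3] and are verified again below. Lemma 4 is Wilson's weighting construction [11], and the grid constructions are standard. No novelty is claimed for the existence of the designs in Table 2.

## 2. From systems to codes

**Lemma 1.** If q ≥ 2 and there is a system on 3q points, then f(q,3) = 3q − 1.

*Proof.* Number the triples of each partition from 1 to q. Assign to each point the word that lists the numbers of its triples. Conditions 1 and 2 show that these words form an Armstrong code of length 3q − 1.

For the upper bound we use the count from [10]. Suppose an Armstrong code has M words and length n ≥ 3q. Distinct pairs of coordinates require distinct pairs of words, so M ≥ n ≥ 3q. By convexity, at least M(M − q)/(2q) pairs of words agree in each coordinate. Each pair of words agrees at most twice, so

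n ≤ 2q(M − 1)/(M − q) ≤ 3q − 1.

The last inequality holds because the fraction decreases with M and M ≥ 3q. This is a contradiction. ∎

## 3. Gluing

A *design* is a finite set partitioned into *groups*, together with subsets called *blocks*. Two points in different groups lie in exactly one block, and two points in the same group lie in none. The *type* is the list of group sizes, with exponents denoting repetition. A *{4,7}-design* is a design whose blocks all have size 4 or 7.

A triple of a system is *repeated* if it belongs to two of its partitions. For example, the system on three points consists of one repeated triple.

**Lemma 2.** Take a {4,7}-design on X with groups G₁, …, G_k, and a set T of one or three new points. Suppose each Gᵢ ∪ T carries a system Sᵢ. If |T| = 3, suppose also that T is a repeated triple of Sᵢ for every i ≥ 2. Then X ∪ T carries a system in which all repeated triples of the Sᵢ other than T remain repeated.

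*Proof.* For each block B and each x ∈ B, define a partition B_x of B∖{x} into triples. If |B| = 4, its only triple is B∖{x}. If |B| = 7, identify B with ℤ₇ and take x + {1,2,4} and x + {3,5,6}.

In both cases each pair in B is covered by exactly two of the B_x, and any two B_x cover a common pair. This is clear for |B| = 4. For |B| = 7, the pairs of B₀ with differences 1, 2, 3 are respectively

{1,2} and {5,6};  {2,4} and {3,5};  {1,4} and {3,6}.

These are translates of each other by ±3, ±1, ±2, which are all the nonzero residues.

Write T = W ∪ {∞}, where |W| is 0 or 2. Index the partitions of Sᵢ by Gᵢ ∪ W. If |T| = 3 and i ≥ 2, let W index the two partitions containing T, and delete T from both. Now define:

- for x ∈ Gᵢ, P_x is the union of partition x of Sᵢ and all the B_x with x ∈ B;
- for x ∈ W, P_x is the union of the partitions indexed by x in S₁, …, S_k.

Each P_x partitions X ∪ T into triples, and there are |X ∪ T| − 1 of them.

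A pair meeting two different groups is covered twice, within its block. A pair inside T is covered twice, by S₁. Any other pair lies in exactly one Gᵢ ∪ T and is covered twice, by Sᵢ. This proves condition 1.

If x and y lie in different groups, then P_x and P_y share a pair in the block through x and y. If both lie in W, they share a pair from S₁. Otherwise they index two partitions of some Sᵢ, which share a pair. That pair was not deleted, because deleted pairs occur in Sᵢ only in the partitions indexed by W. This proves condition 2.

No triple other than T was deleted, which gives the last assertion. ∎

## 4. The small cases

From now on put r = q − 1, and let S(r) denote a system on 3r + 3 points.

### Four cyclic systems

Each row of Table 1 gives a partition P of ℤₙ ∪ {∞}, where n = 3r + 2. For each d = 1, …, (n − 1)/2, it covers exactly two pairs {a, a+d} and {b, b+d}. It also covers exactly two pairs {a, ∞} and {b, ∞}. The last column lists a − b up to sign, first in order of d and then for ∞.

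**Table 1** (partitions from [3]).

| r | P | shifts a − b |
|---|---|---|
| 5 | (0,1,2) (3,7,12) (4,15,∞) (5,8,14) (6,10,13) (9,11,16) | 1,8,5,3,4,7,3,2; 6 |
| 7 | (0,1,2) (3,5,8) (4,12,18) (6,15,19) (7,14,∞) (9,17,21) (10,13,20) (11,16,22) | 1,3,5,2,8,4,6,5,11,9,10; 7 |
| 9 | (0,1,2) (3,5,8) (4,10,20) (6,23,∞) (7,11,22) (9,17,27) (12,16,25) (13,21,28) (14,19,26) (15,18,24) | 1,3,10,5,11,14,2,4,1,7,13,9,8,6; 12 |
| 11 | (0,1,2) (3,5,8) (4,7,15) (6,19,34) (9,13,27) (10,20,25) (11,22,28) (12,24,33) (14,23,30) (16,26,32) (17,21,29) (18,31,∞) | 1,3,1,8,17,4,11,14,10,6,7,5,12,15,9,2,16; 13 |

The n translates of P therefore cover every pair twice. Every nonzero residue occurs as a shift up to sign, so any two translates share a pair. Hence they form an S(r).

### Fourteen {4,7}-designs

Each row of Table 2 has parameters y, k, s and is read as follows.

- The points include ℤ_y, grouped by residue modulo k. Each listed set is translated by all multiples of s.
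- The numbers inside a bracket [ … ]_d form a complete set of residues modulo d. Translating its triples by multiples of d thus gives a partition, and all the translates form d/s partitions. For each of these partitions, add one new point to all its triples. The new points of the row together form one more group.
- The letters α, β are additional points, covered by each of these partitions, and they form their own group. They are fixed by translation, except in the row marked †, where both are present and adding 1 interchanges them.

**Table 2.**

| type | y, k, s | sets |
|---|---|---|
| 2⁷ | 14, 7, 1 | (0,1,4,6) |
| 2¹⁰ | 20, 10, 4 | (4,13,16,17) (8,11,12,19) (0,2,5,18) (0,6,14,15) (1,9,10,15) (3,5,7,10) |
| 2¹³ | 26, 13, 1 | (0,6,8,9) (0,4,11,16) |
| 2¹⁶ | 32, 16, 2 | (0,1,13,28) (1,6,12,30) (1,2,22,24) (0,19,23,25) (0,7,15,29) |
| 2¹⁹ | 38, 19, 1 | (0,1,7,11) (0,3,21,33) (0,9,23,25) |
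| 2²² | 44, 22, 2 | (0,1,7,42) (1,16,32,40) (1,4,22,34) (1,8,14,18) (0,15,39,43) (0,17,25,35) (0,19,21,33) |
| 2²⁸ | 56, 28, 2 | (0,1,3,30) (1,40,50,52) (1,4,20,24) (1,14,32,38) (1,2,10,44) (0,11,15,35) (0,23,39,45) (0,31,41,49) (0,9,21,51) |
| 2¹⁸17¹ | 34, 17, 2 | [(22,24,28) (0,16,21) (2,14,25) (4,12,19) (11,18,32) (5,20,30) (1,6,31) (7,8,9) (17,27,33) (3,15,29) (10,13,α) (23,26,β)]₃₄ |
| 2²¹17¹ | 42, 21, 3 | [(0,14,28) (9,34,36) (16,25,26) (24,29,32) (6,10,39) (1,20,40) (12,23,38)]₂₁ [(16,32,36) (0,3,20) (12,13,28) (5,10,14) (23,30,40) (4,38,39) (1,6,8)]₂₁ [(2,4,15)]₃ [(8,18,37)]₃ [(11,22,30)]₃; also the six cosets of 6ℤ₄₂, each taken once as a block |
| 2²⁴23¹ † | 46, 23, 1 | [(0,1,25) (3,5,31) (4,12,41) (15,19,29) (7,14,α) (9,21,40) (10,13,43) (11,16,22)]₂₃ |
| 12⁵21¹ | 60, 5, 2 | (0,44,53,57) [(0,36,42) (2,4,16) (5,41,47) (1,27,49) (8,29,40) (44,48,51) (7,20,28) (25,33,56) (9,23,52) (15,24,43)]₃₀ [(4,5,42) (13,15,32)]₆ [(5,6,32) (4,15,31)]₆ |
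| 1¹⁵7¹ | 14, 14, 2 | [(0,1,α) (2,4,8) (3,6,11) (5,7,12) (9,10,13)]₁₄ |
| 3⁸ | 21, 7, 1 | (0,3,4,9) [(0,2,10)]₃ |
| 3¹² | 33, 11, 1 | (0,4,7,16) (0,1,6,19) [(0,2,10)]₃ |

The row 1¹⁵7¹ is a solution of Kirkman's schoolgirl problem.

Every row is verified in the same way. Fix a residue c modulo s. Form the differences b − a over all ordered pairs of distinct numbers in a listed set with a ≡ c (mod s). Each element of ℤ_y not divisible by k occurs exactly once, and no other element occurs. For example, the row 3⁸ gives ±{3,4,9,1,6,5} and ±{2,10,8}. The one exception is that in the row 2²¹17¹ the nonzero multiples of 6 are supplied by the six cosets instead.

So the pairs in ℤ_y are covered as required. The two numbers accompanying a letter have opposite parity, so each letter shares exactly one block with each point of ℤ_y. The partitions account for the pairs involving a new point.

Put E = {5, 7, 9, 11, 22}. Call r *good* if an S(r) exists and, unless r ∈ E, can be chosen with at least two repeated triples.

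**Lemma 3.** The values r = 4, …, 12, 14, 17, 18, 19, 22, 23 are good.

*Proof.* Table 1 gives r = 5, 7, 9, 11. Apply Lemma 2 with |T| = 1 to the first ten rows of Table 2, using S(0), S(5) and S(7) on groups of sizes 2, 17 and 23. This gives r = 4, 6, 8, 10, 12, 14, 18, 17, 19, 23, with a repeated triple for every group of size 2.

For r = 22, do the same with the design of type 17⁴ on {1,2,3,4} × ℤ₁₇ whose blocks are {(i, u + iv) : 1 ≤ i ≤ 4}, for u, v ∈ ℤ₁₇. ∎

## 5. The induction

Call a list ⟨r₁, …, r_k⟩ *realizable* if there is a {4,7}-design with group sizes 3r₁, …, 3r_k. Zero entries are ignored, and exponents denote repetition.

**Lemma 4.** Give the points of a design nonnegative integer weights. If the weights on each block form a realizable list, then so do the total weights of the groups.

*Proof.* Replace each point of weight w by 3w copies. Replace each block by a {4,7}-design whose groups are the sets of copies of its points. ∎

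The following lists are realizable:

⟨1⁴⟩, ⟨1⁵⟩, ⟨1⁷⟩, ⟨1⁵,2⟩, ⟨1⁸⟩, ⟨1¹²⟩, ⟨1¹³⟩, ⟨1⁹,4⟩.  (∗)

For the first two, delete a point from the projective plane of order 3 or the affine plane of order 4, and use the lines through it as groups. For the next two, do the same with the design 1¹⁵7¹, regarding its blocks and its large group as lines. The deleted point is off the large group for ⟨1⁷⟩ and on it for ⟨1⁵,2⟩. The next two are in Table 2. For the last two, apply Lemma 4 to the projective plane of order 3, taking as groups either the single points, or one line and the remaining single points.

**Grids.** Let R be a product of finite fields, each with at least a elements, and put m = |R|. Choose λ₁, …, λ_a ∈ R whose differences are invertible. The *grid* {1, …, a} × R has *rows* {i} × R and *lines*

{(i, u + λᵢv) : 1 ≤ i ≤ a}, for u, v ∈ R.

Call v the *slope* of the line. Two points in different rows lie on exactly one line, and the lines of each slope partition the grid. To *extend* a slope is to add one new point to all its lines.

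We apply Lemma 4 to five designs obtained from grids. Unless stated otherwise, a = 4 and all weights are 1.

**(A)** Extend t slopes, where 0 ≤ t ≤ m. The groups are the rows and the set of new points. This realizes ⟨m⁴, t⟩.

**(B)** Use the lines of slope 0 as groups, and the other lines and the rows as blocks. Extend up to m − 1 nonzero slopes, and add one further new point, of weight j, to all four rows. The new points form one more group. If ⟨1^m, j⟩ is in (∗), this realizes ⟨4^m, t⟩ for j ≤ t ≤ j + m − 1.

**(C)** Take a = 5 and m = 5 or 7, and delete all but one point of the fifth row. Use the lines of slope 0 as groups, and the other lines and the four full rows as blocks. This realizes ⟨4⁴,5⟩ and ⟨4⁶,5⟩.

**(D)** In the design of (A) with m = t = 7, delete one block together with four or five of its points. This realizes ⟨6⁴,7⟩ and ⟨6⁵⟩.

**(E)** Take m = 16 and h ≤ 4 new points. On each of the first three rows together with these points, place the design of type 4⁴h¹ from (A), with the new points as its last group. Keep the grid lines as blocks, and merge the new points with the fourth row into one group. This realizes ⟨4¹², 16 + h⟩.

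**Proof of the theorem.** We show by induction that every r ≥ 4 other than 13 and 15 is good. Every such r not covered by Lemma 3 is the sum of a realizable list in the following table.

| r | list | source |
|---|---|---|
| 16, 20 | ⟨4⁴⟩, ⟨4⁵⟩ | A |
| 21, 29 | ⟨4⁴,5⟩, ⟨4⁶,5⟩ | C |
| 24–26 | ⟨4⁵,t⟩, 4 ≤ t ≤ 6 | B, j = 2 |
| 27 | ⟨4⁵,7⟩ | Table 2 |
| 28 | ⟨4⁷⟩ | B, j = 0 |
| 30, 31 | ⟨6⁵⟩, ⟨6⁴,7⟩ | D |
| 32–35 | ⟨4⁷,t⟩, 4 ≤ t ≤ 7 | B, j = 1 |
| 36–39 | ⟨8⁴,t⟩, 4 ≤ t ≤ 7 | A |
| 40–63 | ⟨4^m,t⟩, 4 ≤ t ≤ 11 | B, (m,j) = (9,4), (11,1), (13,0) |
| 64–67 | ⟨4¹²,t⟩, 16 ≤ t ≤ 19 | E |
| 68–91, 96–139 | ⟨m⁴,t⟩, 4 ≤ t ≤ 11 | A, m = 16, 17, 19, 20, 23, 25, 27, 29, 31, 32 |
| 92–95 | ⟨19⁴,t⟩, 16 ≤ t ≤ 19 | A |
| ≥ 140 | ⟨m⁴,t⟩, 16 ≤ t ≤ 31 | A, m ≥ 31 coprime to 6 |

The last line covers every r ≥ 140, because consecutive integers coprime to 6 differ by at most 4. Every m used in (A) or (B) is a product of prime powers that are at least 4, so the grids exist.

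Each list has at least four entries. Every entry is at least 4, less than r, and different from 13 and 15, so it is good by induction. At most one entry lies in {5, 7, 9, 11, 22}. If there is one, put it first.

Take the corresponding {4,7}-design, with groups Gᵢ of size 3rᵢ, and a set T of three new points. Place an S(rᵢ) on each Gᵢ ∪ T. For i ≥ 2, choose it with at least two repeated triples, one of which is T. Lemma 2 gives an S(r). It retains a repeated triple meeting Gᵢ for each i ≥ 2, and these triples are distinct. So r is good.

Thus a system on 3q points exists for every q ≥ 5 with q ≠ 14, 16, and Lemma 1 gives f(q,3) = 3q − 1. ∎
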